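\documentclass[10pt]{article}

\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\lra}{\leftrightarrow}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Failure of the FKG Inequality for the Double Random Current\\ on $\ZZ^d$ at Every Temperature}
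\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the double random current of the nearest neighbour Ising model on $\ZZ^d$ is not positively
associated, for any $d\ge 2$ and any $\beta>0$. In particular, the FKG inequality fails for the critical double
current on the square lattice. One of the two events can be taken to be a two point connection. For
$\beta\ge\beta_c$, conditioning on a suitable \emph{decreasing} event connects two points at distance $L$ with
probability at least $1-e^{-\rho L}$. For $\beta<\beta_c$, it multiplies their connection probability by at least
$e^{\rho L}$.
\end{abstract}

\section{Introduction and Main Results}

This paper concerns correlations between increasing events for the double random current, the percolation model
whose connection probabilities are the squares of Ising correlations.

We fix $\beta>0$ and write $x=\tanh\beta$. Let $G=(V,E)$ be a finite graph. A current is an element $\nn$ of
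$\NN^E$, and it is sourceless if $\sum_{e\ni a}\nn_e$ is even for all $a\in V$. Take two independent sourceless
currents $\nn^1,\nn^2$, each with law proportional to $\prod_e\beta^{\nn_e}/\nn_e!$. The \emph{double random
current} $\PP_G$ is the law of the set of open edges
$$
\omega=\{e\in E:\ \nn^1_e+\nn^2_e>0\}.
$$
If $\langle\cdot\rangle_{G,\beta}$ is the Ising expectation with free boundary conditions and no field, the
switching lemma \cite{GHS,Aiz} gives
\begin{equation}
\label{eq:switch}
\PP_G(u\lra v)=\langle\sigma_u\sigma_v\rangle_{G,\beta}^2 .
\end{equation}
Along boxes increasing to $\ZZ^d$, the measures $\PP_G$ converge weakly to a measure $\PP$ (see \cite{ADS}). We
denote by $\beta_c=\beta_c(d)$ the critical point of the Ising model on $\ZZ^d$.

A measure on sets of edges is \emph{positively associated}, or satisfies the FKG inequality, if any two increasing
events have nonnegative covariance. An event is \emph{local} if it depends on finitely many edges. Our first result
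is the following.

\begin{theorem}
\label{the:1}
Let $d\ge 2$ and $\beta>0$. There exist increasing local events $A,B$ such that
$$
\PP(A\cap B)<\PP(A)\,\PP(B).
$$
\end{theorem}

It follows from a quantitative statement. Given $L,M$, we put $T_L=[0,L]\times[-M,M]^{d-1}$ and call $A_L$ the
event that $0$ and $L\ee_1$ are joined by an open path inside $T_L$.

\begin{theorem}
\label{the:2}
Let $d\ge2$ and $\beta>0$. There exist $M$ and $\rho>0$ such that, for every large $L$, there is a decreasing
event $D_L$ of positive probability, depending only on the edges that meet $T_L$, with the following property.
\begin{enumerate}
\item If $\beta<\beta_c$, then $\PP(A_L\mid D_L)\ge e^{\rho L}\,\PP(0\lra L\ee_1)$.
\item If $\beta\ge\beta_c$, then $\PP(A_L\mid D_L)\ge 1-e^{-\rho L}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The same events work for $\PP_G$, whenever $G$ is a finite subgraph of $\ZZ^d$ containing the edges that meet
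$T_L$. Both theorems also hold for the trace of a single current and for the loop $O(1)$ model (see Section
\ref{sec:proof}). For $\beta\ge\beta_c$, the pair $D_L,A_L^c$ shows that no inequality
$\PP(D\cap D')\ge c\,\PP(D)\PP(D')$ with $c>0$ can hold for all decreasing events.
\end{remark}

The absence of an FKG inequality is a standard obstacle in the use of random currents; see the survey \cite{DC},
the appendix of \cite{ADC} and Section 3.2 of \cite{DLQ}, where partial substitutes are discussed. Klausen
\cite{Kla} gave counterexamples to FKG, on finite graphs made of a few parallel paths, for the loop $O(1)$ model,
for the union of two copies of it, and for the single current. The double current was left undecided there.
Alcalde L\'opez, Heeney and Lis \cite{AHL} recover an FKG inequality for a signed decomposition of the double
current. They note that the ordinary inequality is generally expected to fail, but that ruling it out still seems
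to be open. Theorem \ref{the:1} rules it out on the lattice itself, in all dimensions and at all temperatures.
Our events $D_L$ depend on microscopic details of the configuration, and we make no claim about positive
association of the scaling limit.

\medskip

We proceed as follows. In Section \ref{sec:finite} we multiply the double current by the decreasing function
$2^{-c(\omega)}$, where $c(\omega)$ is the dimension of the cycle space of $\omega$. After this change, any further
function of $\omega$ acts as an explicit interaction on a single Ising model, at the same $\beta$.

In Section \ref{sec:boxes} we show that a penalty on pairs of adjacent plaquettes acts as a \emph{ferromagnetic}
interaction. So a decreasing function can raise the effective inverse temperature from $\beta$ to $\beta+\delta$.
This is the step that allows us to reach the critical point.

In Section \ref{sec:links} we use it to build long pieces of lattice that transmit correlations better than
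$\ZZ^d$ does. For $\beta\ge\beta_c$ the construction imitates the next example, with ordered boxes in place of the
two vertices of large degree.

\begin{example}
Join two vertices by an edge $e$ and by $k$ disjoint paths of length $\ell$. Put $t=x^\ell$ and
$k=\lceil t^{-2}\rceil$, and let $D$ be the event that at most one of the $k$ paths is entirely open. By Lemma
\ref{lem:law} below, up to a common factor, the configurations of $D$ with $e$ closed have mass
$(1-x^2)(1+(k-1)t^2)$, and those in which $\nn^1_e+\nn^2_e$ is odd have mass $2xkt$. Hence
$\PP_G(e\notin\omega\mid D)\le t/x$, which tends to $0$ as $\ell\to\infty$. On the other hand
$\PP_G(e\notin\omega)\ge e^{-2\beta}$, by \eqref{eq:closed}.
\end{example}

Section \ref{sec:proof} contains the proof of the two theorems. The facts we need about the Ising model are
collected in the Appendix.

\medskip

We denote by $\ee_1,\dots,\ee_d$ the canonical basis. Intervals are intervals of integers, and a box is a product
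of intervals, seen as an induced subgraph of $\ZZ^d$. Its boundary is the set of its vertices having a neighbour
outside. For a set of edges $\eta$, we call $\partial\eta$ the set of vertices of odd degree in $\eta$. We put
$\sigma_S=\prod_{a\in S}\sigma_a$, so that $\sigma_e=\sigma_a\sigma_b$ when $e=\{a,b\}$. Increasing and decreasing
are meant in the weak sense.

\section{Decreasing weights on finite graphs}
\label{sec:finite}

Let $G=(V,E)$ be a finite graph. For $\omega\subset E$, the number of $\eta\subset\omega$ with
$\partial\eta=\varnothing$ is $2^{c(\omega)}$, and $c$ is an increasing function. For
$\eta\subset\omega\subset E$ we put
$$
w(\eta,\omega)=x^{|\eta|}\,x^{2|\omega\setminus\eta|}\,(1-x^2)^{|E\setminus\omega|}.
$$
The following description of the double current is due to Lis \cite{Lis}.

\begin{lemma}
\label{lem:law}
Let $\eta$ be the set of edges where $\nn^1+\nn^2$ is odd. The law of $(\eta,\omega)$ is proportional to
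$2^{c(\omega)}w(\eta,\omega)$ on the pairs with $\eta\subset\omega$ and $\partial\eta=\varnothing$.
\end{lemma}

\begin{proof}
Fix $\omega$ and the sets $\eta_1,\eta_2\subset\omega$ where $\nn^1,\nn^2$ are odd. They are constrained only by
$\partial\eta_1=\partial\eta_2=\varnothing$. An edge of $\eta=\eta_1\triangle\eta_2$ contributes
$\sinh\beta\cosh\beta$. Any other edge of $\omega$ contributes $\sinh^2\beta$ if both currents are odd there, and
$\cosh^2\beta-1=\sinh^2\beta$ otherwise. Given $(\eta,\omega)$ there are $2^{c(\omega)}$ choices of $\eta_1$.
We conclude by dividing by $(\cosh\beta)^{2|E|}$.
\end{proof}

For $S\subset V$ and a function $f$ of $\omega$, we define
$$
Z_G^S(f)=\sum_{\eta:\,\partial\eta=S}\ \sum_{\omega\supset\eta}f(\omega)\,w(\eta,\omega),\qquad
\T f(\sigma)=\sum_{\omega\subset E}f(\omega)\prod_{e\in\omega}x\sigma_e\prod_{e\notin\omega}(1-x\sigma_e).
$$
Notice that $Z_G^S$ does not include the factor $2^{c(\omega)}$. Formally, $\T f(\sigma)$ is the expectation of $f$
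for independent percolation with parameters $x\sigma_e$. Hence $\T1=1$, and $\T(f_1f_2)=\T f_1\,\T f_2$ when
$f_1,f_2$ depend on disjoint sets of edges. Moreover, for $H\subset E$,
\begin{equation}
\label{eq:monomial}
\T\ind_{\{H\subset\omega\}}=x^{|H|}\,\sigma_{\partial H}.
\end{equation}

\begin{lemma}
\label{lem:spin}
For all $S$ and $f$,
$$
Z_G^S(f)=2^{-|V|}\sum_{\sigma\in\{\pm1\}^V}\sigma_S\ \T f(\sigma)\prod_{e\in E}(1+x\sigma_e).
$$
\end{lemma}

\begin{proof}
We have $x\sigma_e(1+x\sigma_e)=x\sigma_e+x^2$ and $(1-x\sigma_e)(1+x\sigma_e)=1-x^2$. Thus
$$
\T f(\sigma)\prod_{e}(1+x\sigma_e)=\sum_{\omega}\sum_{\eta\subset\omega}f(\omega)\,w(\eta,\omega)\,
\sigma_{\partial\eta}.
$$
Multiplying by $\sigma_S$ and averaging over $\sigma$ selects the terms with $\partial\eta=S$.
\end{proof}

\begin{definition}
A \emph{weight} on a finite graph $F$ is a decreasing function $f\ge0$ of the set of open edges, with
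$f(\varnothing)>0$. A \emph{network} is a finite graph $F$ with a weight $f$ and two distinct vertices $u,v$, its
terminals. Its \emph{gain} is
$$
g=Z_F^{\{u,v\}}(f)\big/Z_F^{\varnothing}(f).
$$
\end{definition}

When $f=1$, the gain is $\langle\sigma_u\sigma_v\rangle_{F,\beta}$. In particular, a path of length $\ell$ with
weight $1$ has gain $x^\ell$. A union of edge disjoint networks will always carry the product of their weights.

Gains multiply in series. Indeed, let two networks have terminals $u,a$ and $a,v$, and no common vertex other than
$a$. The set $\partial\eta$ always has even cardinality. So $\partial\eta=\varnothing$ on the union if and only if
this holds for both restrictions, and $\partial\eta=\{u,v\}$ if and only if the restrictions give $\{u,a\}$ and
$\{a,v\}$. Networks in parallel produce the events we are looking for.

\begin{proposition}
\label{pro:parallel}
Let $K$ be the union of two edge disjoint networks, of gains $g_1,g_2$, which have the same terminals $u,v$ and
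no other common vertex. Then there is a nonempty decreasing event $D$ such that
$$
\PP_K(u\lra v\mid D)\ge\frac{g_1g_2}{1+g_1g_2}.
$$
\end{proposition}

\begin{proof}
Call the networks $(F_1,f_1),(F_2,f_2)$ and put $f=f_1f_2$. If $\partial\eta=\varnothing$ on $K$, the two
restrictions of $\eta$ have the same set of odd vertices, which is $\varnothing$ or $\{u,v\}$. Therefore
$$
Z_K^\varnothing(f)=Z_{F_1}^\varnothing(f_1)Z_{F_2}^\varnothing(f_2)
+Z_{F_1}^{\{u,v\}}(f_1)Z_{F_2}^{\{u,v\}}(f_2).
$$
In every configuration counted by the second term, $\eta$ connects $u$ to $v$. The function $\Phi=2^{-c}f$ is
nonnegative and decreasing, and Lemma \ref{lem:law} gives
$$
\frac{\EE_K(\Phi\,\ind_{u\lra v})}{\EE_K(\Phi)}=\frac{Z_K^\varnothing(f\,\ind_{u\lra v})}{Z_K^\varnothing(f)}
\ge\frac{g_1g_2}{1+g_1g_2}.
$$
Finally, $\Phi$ is a finite combination, with positive coefficients, of indicators of nonempty sets
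$\{\Phi\ge s\}$, $s>0$. These sets are decreasing, and one of them satisfies the required bound.
\end{proof}

\section{Decreasing weights on boxes of $\ZZ^d$}
\label{sec:boxes}

For $z\in\ZZ^d$ let $e_z=\{z,z+\ee_1\}$, and let $C_z^+,C_z^-$ be the edge sets of the two unit squares with
vertices $z,\ z+\ee_1,\ z+\ee_1\pm\ee_2,\ z\pm\ee_2$. Consider the weight
$$
f_z(\omega)=1-\tfrac13\,\ind_{\{C_z^+\subset\omega\ \text{or}\ C_z^-\subset\omega\}}.
$$
Each square has no odd vertex. Their union has seven edges, and its odd vertices are the endpoints of $e_z$. By
inclusion--exclusion and \eqref{eq:monomial},
\begin{equation}
\label{eq:domino}
\T f_z=1-\tfrac23x^4+\tfrac13x^7\sigma_{e_z}.
\end{equation}
This is a positive multiple of $\exp(\gamma\sigma_{e_z})$, where $\gamma>0$ is given by
$\tanh\gamma=x^7/(3-2x^4)$.

Let $\Lambda$ be a box. We say that $z\in3\ZZ^d$ is \emph{marked} if $z+[-d-2,d+2]^d\subset\Lambda$, and we put
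$$
f_\Lambda=\prod_{z\ \text{marked}}f_z.
$$
The factors depend on disjoint sets of edges. By \eqref{eq:domino}, the function
$\T f_\Lambda\prod_e(1+x\sigma_e)$ is proportional to the density of the Ising model on $\Lambda$ with coupling
$\beta+\gamma$ on the edges $e_z$, $z$ marked, and coupling $\beta$ on the others. We denote its expectation by
$\langle\cdot\rangle^*_\Lambda$.

We want to compare this model with a homogeneous one. The method is that of Aizenman and Grimmett \cite{AG}, which
was adapted to random cluster measures in \cite{BGK}. We give a proof of the version we need. Let $U_z$ be the set
of points at $\ell^1$ distance at most $d$ from $z$, let $S_z$ be the set of those at distance $d+1$, and let $B_z$
be the set of edges that meet $U_z$.

\begin{lemma}
\label{lem:compare}
There is $C=C(d,\beta)$ with the following property. Consider an Ising model on a box $\Lambda$, with couplings
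$J_e\in[\beta,\beta+\gamma+1]$. If $z$ is marked and $u,v$ are on the boundary of $\Lambda$, then
$$
\sum_{e\in B_z}\frac{\partial\langle\sigma_u\sigma_v\rangle}{\partial J_e}
\le C\,\frac{\partial\langle\sigma_u\sigma_v\rangle}{\partial J_{e_z}}.
$$
\end{lemma}

\begin{proof}
We may assume $u\ne v$. We translate $z$ to $0$ and write $U,S,B$ for the three sets. Notice that
$u,v\notin U\cup S$. Let $\psi$ be the random cluster configuration and $\phi$ its law (see the Appendix). For
$\xi\subset B$ put
$$
h(\xi)=\phi(u\lra v\mid\psi\cap B=\xi).
$$
This is the two point function of the graph in which $\xi$ is contracted and $B\setminus\xi$ is deleted, and it is
increasing in $\xi$. For every $e\in B$,
\begin{equation}
\label{eq:upper}
\Cov_\phi(\ind_{e\in\psi},\ind_{u\lra v})=\Cov_\phi(\ind_{e\in\psi},h(\psi\cap B))\le h(B)-h(\varnothing).
\end{equation}
For the edge $e_0$, put $\Delta(\xi)=h(\xi)-h(\xi\setminus\{e_0\})$. It is nonnegative, and it vanishes when
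$e_0\notin\xi$. The function $h-\Delta$ is increasing. So the FKG inequality for $\phi$ and
\eqref{eq:finiteenergy} give
\begin{equation}
\label{eq:lower}
\Cov_\phi(\ind_{e_0\in\psi},\ind_{u\lra v})\ge\phi(e_0\notin\psi)\,\phi\big(\Delta(\psi\cap B)\big)
\ge c(d,\beta)\max_\xi\Delta(\xi).
\end{equation}
In view of \eqref{eq:russo}, \eqref{eq:upper} and \eqref{eq:lower}, it remains to bound $h(B)-h(\varnothing)$ by a
constant times $\max\Delta$.

Let $\langle\cdot\rangle_0$ and $\phi_0$ refer to the graph with $B$ deleted. For $W\subset S$ of even
cardinality, put
$$
R(W)=\langle\sigma_u\sigma_v\sigma_W\rangle_0-\langle\sigma_u\sigma_v\rangle_0\langle\sigma_W\rangle_0\ge0 .
$$
Contracting $B$ amounts to conditioning the spins of $S$ to be equal, and the indicator of this event is
proportional to $\sum_W\sigma_W$. Since $\sum_W\langle\sigma_W\rangle_0\ge1$, we get
\begin{equation}
\label{eq:wired}
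h(B)-h(\varnothing)\le\sum_WR(W).
\end{equation}
Next we show that
\begin{equation}
\label{eq:pairs}
R(W)\le\sum_{\{y,y'\}\subset W}R(\{y,y'\}).
\end{equation}
With the events $\F_W$ of the Appendix,
$$
R(W)=\phi_0\big(\F_{W\cup\{u,v\}},\ u\not\lra v\big)+\Cov_{\phi_0}(\ind_{u\lra v},\ind_{\F_W}).
$$
On the event in the first term, there are distinct $y,y'\in W$ with $u\lra y$ and $v\lra y'$. So this term is at
most the sum of the corresponding terms for pairs. The same is true of the second term, by the FKG inequality,
because $\sum_{\{y,y'\}\subset W}\ind_{y\lra y'}-\ind_{\F_W}$ is increasing. Indeed, opening an edge either leaves
the partition of $W$ into clusters unchanged, or increases the sum by at least $1$. This proves \eqref{eq:pairs}.

Finally, fix distinct $y,y'\in S$. We claim that $U\cup\{y,y'\}$ contains two vertex disjoint paths from
$\{y,y'\}$ to $\{0,\ee_1\}$. Two distinct points of the same $\ell^1$ norm $j\ge2$ can be given distinct neighbours
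of norm $j-1$: either one of them has two such neighbours, or both lie on coordinate axes. Hence there are paths
from $y$ and $y'$ to $0$ which meet only at $0$, and no vertex other than $0$ separates the two sets. The vertex
$0$ does not separate them either, since the points of norm $1$ are connected through points of norm $2$. The
claim follows from Menger's theorem.

Let $\xi$ be the edge set of these two paths. Contracting $\xi$ identifies no two points of $S$, while contracting
$\xi\cup\{e_0\}$ identifies exactly $y$ and $y'$. Thus
$$
\Delta(\xi\cup\{e_0\})=\frac{R(\{y,y'\})}{1+\langle\sigma_y\sigma_{y'}\rangle_0}\ge\tfrac12R(\{y,y'\}).
$$
Together with \eqref{eq:wired} and \eqref{eq:pairs}, this gives the required bound.
\end{proof}

Put $r=d+3$. The \emph{core} $\Lambda^\circ$ of a box $\Lambda$ is the box obtained by removing $r$ layers from
each side. For $u\in\Lambda$, we denote by $u^\circ$ the point of the core closest to $u$.

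\begin{proposition}
\label{pro:enhance}
There is $\delta=\delta(d,\beta)>0$ such that, for every box $\Lambda$ with nonempty core and all $u,v$ on its
boundary,
$$
\langle\sigma_u\sigma_v\rangle^*_\Lambda\ge x^{2dr}\,
\langle\sigma_{u^\circ}\sigma_{v^\circ}\rangle_{\Lambda^\circ,\,\beta+\delta}.
$$
\end{proposition}

\begin{proof}
Take $\delta=\min(1,\gamma/C)$. For $s\in[0,1]$, start from the couplings $\beta$, add $(1-s)\delta$ on the edges of
$\Lambda^\circ$, and add $s\gamma$ on the edges $e_z$ with $z$ marked. Call $\langle\cdot\rangle_s$ the resulting
expectation. Every vertex of $\Lambda^\circ$ is at $\ell^\infty$ distance at most $1$ from a point of $3\ZZ^d$, and
this point is marked. So every edge of $\Lambda^\circ$ belongs to $B_z$ for some marked $z$. All the partial
derivatives are nonnegative, and Lemma \ref{lem:compare} gives
$$
\frac{d}{ds}\langle\sigma_u\sigma_v\rangle_s\ge(\gamma-C\delta)\sum_{z\ \text{marked}}
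\frac{\partial\langle\sigma_u\sigma_v\rangle_s}{\partial J_{e_z}}\ge0 .
$$
At $s=1$ we have $\langle\cdot\rangle^*_\Lambda$. At $s=0$, we bound the correlation from below by the product of
those of the pairs $(u,u^\circ)$, $(u^\circ,v^\circ)$ and $(v^\circ,v)$. The first and last pairs are at graph
distance at most $dr$, and the result follows from Griffiths' inequalities.
\end{proof}

\section{Decreasing weights on long subgraphs of $\ZZ^d$}
\label{sec:links}

\begin{definition}
A \emph{link} of length $L$ is a network with terminals $0$ and $L\ee_1$, whose graph is a subgraph of $\ZZ^d$ and
whose other vertices satisfy $0<y_1<L$.
\end{definition}

We denote by $m$ the exponential rate of decay of the two point function along $\ee_1$, defined in
\eqref{eq:mass}.

\subsection{Below the critical point}

\begin{proposition}
\label{pro:sub}
If $\beta<\beta_c$, there is a link whose length $L$ and gain $g$ satisfy $g>e^{-mL}$.
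\end{proposition}

\begin{proof}
Let $\delta$ be as in Proposition \ref{pro:enhance} and $\kappa=\kappa(\delta)$ as in Lemma \ref{lem:power}. Since
$m>0$, we can choose $m'$ with $m<m'<(1+\kappa)m$. By the definition of $m$, there are $N\le N'$ such that
\begin{equation}
\label{eq:step}
\langle\sigma_0\sigma_{N\ee_1}\rangle_{[-N',N']^d,\,\beta}\ge e^{-m'N}.
\end{equation}
For large $L$ consider $\Lambda=[1,L-1]\times[-N'-r,N'+r]^{d-1}$, with $u=\ee_1$ and $v=(L-1)\ee_1$. We can go
from $u^\circ$ to $v^\circ$ along the first axis by at most $L/N$ steps of length $N$, each starting at the centre
of a translate of $[-N',N']^d$ contained in $\Lambda^\circ$, and by at most $2N'+N$ unit steps. Griffiths'
inequalities and \eqref{eq:step} give
$$
\langle\sigma_{u^\circ}\sigma_{v^\circ}\rangle_{\Lambda^\circ,\beta}\ge x^{2N'+N}e^{-m'L}.
$$
Add to $\Lambda$ the edges $\{0,u\}$ and $\{v,L\ee_1\}$, and use the weight $f_\Lambda$. This is a link. By Lemma
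\ref{lem:spin}, Proposition \ref{pro:enhance} and Lemma \ref{lem:power}, its gain is
$$
g=x^2\langle\sigma_u\sigma_v\rangle_\Lambda^*\ge c\,e^{-m'L/(1+\kappa)},
$$
where $c>0$ does not depend on $L$. This exceeds $e^{-mL}$ for $L$ large.
\end{proof}

\subsection{At and above the critical point}

\begin{proposition}
\label{pro:super}
If $\beta\ge\beta_c$, there is a link with gain $g>1$.
\end{proposition}

\begin{proof}
We have $\beta+\delta>\beta_c$. Let $M_0$ be given by Lemma \ref{lem:order} at $\beta'=\beta+\delta$, and consider
the two boxes
$$
\Lambda_+=[1,2N+1]\times[-N,N]\times[-M_0-r,M_0+r]^{d-2},\qquad\Lambda_-=-\Lambda_+.
$$
Their cores are translates of the box $Q_{N-r}$ of that lemma. By Proposition \ref{pro:enhance}, there is $c_1>0$
such that, for all large $N$,
\begin{equation}
\label{eq:hub}
\langle\sigma_a\sigma_b\rangle^*_{\Lambda_\pm}\ge c_1\quad\hbox{for all $a,b$ on the boundary of $\Lambda_\pm$.}
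\end{equation}
Choose $\ell\ge2$ so that $t=x^\ell<x^2c_1^2/2$, and put $k=\lceil t^{-2}\rceil$. Then fix $N\ge(k+1)\ell$ for
which \eqref{eq:hub} holds.

We join the two boxes by $k$ paths in the plane of the first two coordinates. For $1\le i\le k$, the path $\pi_i$ is
$$
a_i=(-1,i\ell),\ (0,i\ell),\ (0,i\ell+1),\ \dots,\ (0,i\ell+\ell-2),\ (1,i\ell+\ell-2)=b_i.
$$
These paths are vertex disjoint and have length $\ell$. We also attach the terminals $\pm(2N+2)\ee_1$ to the points
$p_\pm=\pm(2N+1)\ee_1$, by one edge each. On the resulting graph we put the weight
$$
f=f_{\Lambda_+}\,f_{\Lambda_-}\,\ind_{\{\pi_i\subset\omega\ \text{for at most one}\ i\}}.
$$
Up to a translation, this is a link.

We compute its gain with Lemma \ref{lem:spin}, averaging first over the inner spins of the paths. The product
$\prod_{e\in\pi_i}(1+x\sigma_e)$ averages to $1+t\sigma_{a_i}\sigma_{b_i}$, and
$\T\ind_{\{\pi_i\subset\omega\}}=t\sigma_{a_i}\sigma_{b_i}$. So a path required to be open contributes
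$t\sigma_{a_i}\sigma_{b_i}+t^2$, and a path required not to be open contributes $1-t^2$. The $k$ paths together
contribute
$$
(1-t^2)^{k-1}\Big(1+(k-1)t^2+t\sum_{i=1}^k\sigma_{a_i}\sigma_{b_i}\Big).
$$
Now we average over the terminals and the two boxes. Using the spin flip symmetry in each box, and then
\eqref{eq:hub}, we obtain
$$
g=\frac{x^2\,t\sum_{i}\langle\sigma_{p_-}\sigma_{a_i}\rangle^*_{\Lambda_-}
\langle\sigma_{b_i}\sigma_{p_+}\rangle^*_{\Lambda_+}}{1+(k-1)t^2}
\ge\frac{x^2c_1^2\,kt}{2}\ge\frac{x^2c_1^2}{2t}>1.
$$
\end{proof}

\section{The full lattice, proof of Theorems \ref{the:1} and \ref{the:2}}
\label{sec:proof}

We use two elementary properties of $\PP_G$. First, for any set of edges $H$,
\begin{equation}
\label{eq:closed}
\PP_G(\omega\cap H=\varnothing)=\Big\langle\exp\Big(-\beta\sum_{e\in H}\sigma_e\Big)\Big\rangle_{G,\beta}^2
\ge e^{-2\beta|H|}.
\end{equation}
Hence every nonempty decreasing local event has positive probability, uniformly in $G$. Second, let $K$ be a
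subgraph of $G$, and let $I_K$ be the event that all the edges which meet $K$ but do not belong to $K$ are closed.
On $I_K$, the masses of the two currents and their parity constraints factorize. So, conditionally on $I_K$, the
restriction of $\omega$ to $K$ has law $\PP_K$.

\begin{proof}[Proof of Theorem \ref{the:2}]
Put $\mu=m$ if $\beta<\beta_c$ and $\mu=0$ otherwise. By Propositions \ref{pro:sub} and \ref{pro:super}, there is
a link of some length $L_0$ with gain $e^{(\rho-\mu)L_0}$, where $\rho>0$. Choose $M_1$ such that all its vertices
satisfy $|y_j|<M_1$ for $j\ge2$, and put $M=2M_1$.

Given $L$, we put in series $\lfloor L/L_0\rfloor$ translates of this link and fewer than $L_0$ single edges. We
obtain a link of length $L$. Translate it by $M_1\ee_2$, and join its terminals to $0$ and $L\ee_1$ by straight
paths of length $M_1$. This gives a network with terminals $0,L\ee_1$, whose other vertices satisfy $y_2>0$. Its
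gain is at least $c\,e^{(\rho-\mu)L}$, with $c>0$ independent of $L$. Translating by $-M_1\ee_2$ instead, we get a
second network with the same gain, whose other vertices satisfy $y_2<0$.

Let $K\subset T_L$ be the union of the two networks, let $D$ be given by Proposition \ref{pro:parallel}, and put
$D_L=D\cap I_K$. This is a nonempty decreasing event, which depends only on the edges that meet $T_L$. If $L$ is so
large that $c^2e^{\rho L}\ge2$, then for every finite $G\subset\ZZ^d$ containing these edges,
\begin{equation}
\label{eq:final}
\PP_G(A_L\mid D_L)\ge\PP_K(0\lra L\ee_1\mid D)\ge\frac{\lambda}{1+\lambda},\qquad\lambda=2e^{(\rho-2\mu)L}.
\end{equation}
By \eqref{eq:closed} this bound passes to $\PP$. When $\beta\ge\beta_c$ it gives part (2).

When $\beta<\beta_c$, we may decrease $\rho$ in \eqref{eq:final} and assume $\rho<2m$. For large $L$ we then have
$\lambda\le1$, and the bound is at least $e^{(\rho-2m)L}$. On the other hand, \eqref{eq:switch} and
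\eqref{eq:mass} give $\PP_G(0\lra L\ee_1)\le e^{-2mL}$. This also holds for $\PP$, because the connection event is
an increasing union of local events. Part (1) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:1}]
It is enough to find $L$ with $\PP(A_L\mid D_L)>\PP(A_L)$, and to take $A=A_L$ and $B=D_L^c$. For $\beta<\beta_c$
we have just seen that $\PP(A_L\mid D_L)>e^{-2mL}\ge\PP(A_L)$ for large $L$. For $\beta\ge\beta_c$, conditioning on
all the spins except $\sigma_0$ shows that $\langle\sigma_0\sigma_{L\ee_1}\rangle_{G,\beta}\le\tanh(2d\beta)$. So
$\PP(A_L)\le\tanh^2(2d\beta)<1$, while $\PP(A_L\mid D_L)\to1$.
\end{proof}

We end with the two other models mentioned in the Introduction. The loop $O(1)$ model is the law of $\eta$ with
$\partial\eta=\varnothing$ and mass proportional to $x^{|\eta|}$. The trace of a single current is obtained by
adding to $\eta$ each edge independently with probability $1-1/\cosh\beta$ (see \cite{DC}), and this probability
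is less than $x^2$. In both cases we can choose an independent Bernoulli percolation $\zeta$ so that the law of
$(\eta,\omega\cup\zeta)$ is proportional to $w$. The proof of Proposition \ref{pro:parallel} then applies, with
$\Phi(\omega)$ equal to the expectation of $f(\omega\cup\zeta)$ over $\zeta$, because the connection found there is
made by $\eta$. Both models factorize on $I_K$, and both are contained in the double current, which gives
\eqref{eq:closed} as a lower bound and the upper bounds on connection probabilities. The rest of the argument is
unchanged.

\appendix
\section{Some Ising results}

All the models below are ferromagnetic, with free boundary conditions, and have no field unless one is specified.
Griffiths' inequalities state that $\langle\sigma_S\rangle\ge0$ and
$\langle\sigma_S\sigma_{S'}\rangle\ge\langle\sigma_S\rangle\langle\sigma_{S'}\rangle$. So correlations increase
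with the couplings and with the graph, and they have a limit $\langle\cdot\rangle_\beta$ on $\ZZ^d$. Moreover,
$\langle\sigma_a\sigma_c\rangle\ge\langle\sigma_a\sigma_b\rangle\langle\sigma_b\sigma_c\rangle$ and
$\langle\sigma_e\rangle\ge\tanh J_e$. By subadditivity,
\begin{equation}
\label{eq:mass}
m=-\lim_{L\to\infty}\frac1L\log\langle\sigma_0\sigma_{L\ee_1}\rangle_\beta\quad\hbox{exists, and}\quad
\langle\sigma_0\sigma_{L\ee_1}\rangle_\beta\le e^{-mL}.
\end{equation}
For $\beta<\beta_c$ the two point function decays exponentially \cite{ABF}, so $m>0$.

We refer to \cite{Gri} for the random cluster measure $\phi$. It gives to a set of edges $\psi$ a mass proportional
to $2^{k(\psi)}\prod_{e\in\psi}(e^{2J_e}-1)$, where $k(\psi)$ is the number of clusters, and it satisfies the FKG
inequality. If $\F_S$ is the event that every cluster contains an even number of points of $S$, then
$\langle\sigma_S\rangle=\phi(\F_S)$. From the definition we get
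\begin{gather}
\label{eq:finiteenergy}
\tanh J_e\le\phi(e\in\psi\mid\psi\setminus\{e\})\le1-e^{-2J_e},\\
\label{eq:russo}
\frac{\partial\langle\sigma_u\sigma_v\rangle}{\partial J_e}
=\frac{2}{1-e^{-2J_e}}\,\Cov_\phi(\ind_{e\in\psi},\ind_{u\lra v}).
\end{gather}

The next lemma combines two inequalities of Grimmett and Piza \cite{GP}, whose short proofs we recall.

\begin{lemma}
\label{lem:power}
Let $\delta>0$ and $\kappa=\delta/\log\coth(\delta/2)$. For all vertices $u,v$ of a finite connected graph $G$,
$$
\langle\sigma_u\sigma_v\rangle_{G,\beta}\le\langle\sigma_u\sigma_v\rangle_{G,\beta+\delta}^{\,1+\kappa}.
$$
\end{lemma}

\begin{proof}
Let $\phi_s$ be the random cluster measure with all couplings equal to $s$, and put $\theta(s)=\phi_s(u\lra v)$.
Let $X(\psi)$ be the least number of edges that must be added to $\psi$ to connect $u$ to $v$. The function
$|\psi|+X(\psi)$ is increasing, and $X=0$ when $u\lra v$. So \eqref{eq:russo} and the FKG inequality give
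$\theta'(s)\ge2\,\phi_s(X)\,\theta(s)$.

Now let $s\in[\beta,\beta+\delta/2]$ and $\varepsilon=\tanh(\delta/2)$. Replace each edge of coupling
$\beta+\delta$ by two parallel edges, of couplings $s$ and $\beta+\delta-s$. The law of the first copies dominates
$\phi_s$, by the FKG inequality. By \eqref{eq:finiteenergy}, each second copy is open with conditional probability
at least $\varepsilon$. Hence $\theta(\beta+\delta)\ge\phi_s(\varepsilon^{X})\ge\varepsilon^{\phi_s(X)}$, and
therefore
$$
(\log\theta)'(s)\ge2\,\frac{\log\theta(\beta+\delta)}{\log\varepsilon}.
$$
Integrating over $[\beta,\beta+\delta/2]$, and using that $\theta$ is increasing, we get
$\log\theta(\beta+\delta)-\log\theta(\beta)\ge-\kappa\log\theta(\beta+\delta)$.
\end{proof}

The last lemma is the known fact that, above the critical point, the order extends to a free boundary.

\begin{lemma}
\label{lem:order}
Let $d\ge2$ and $\beta'>\beta_c$. There are $M_0$ and $c>0$ such that, for all large $n$ and all $a,b$ on the
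boundary of $Q_n=[-n,n]^2\times[-M_0,M_0]^{d-2}$, we have $\langle\sigma_a\sigma_b\rangle_{Q_n,\beta'}\ge c$.
\end{lemma}

\begin{proof}
For $d\ge3$, Bodineau's theorem on slab percolation \cite{Bod} gives $M_0$ such that
$$
\liminf_{n\to\infty}\ \min_{a\in Q_n}\langle\sigma_0\sigma_a\rangle_{Q_n,\beta'}>0,
$$
and we conclude by Griffiths' inequality.

For $d=2$ we use Kramers--Wannier duality. Define $\beta^*$ by $e^{-2\beta^*}=\tanh\beta'$. The critical point is
self-dual \cite{Ons}, so $\beta^*<\beta_c$. Two points $a\ne b$ divide the boundary cycle of $Q_n$ into arcs
$I_1,I_2$. For a bounded face $p$, let $h_i(p)$ be the number of its edges in $I_i$. Let $Y(s,t)$ be the partition
function of the Ising model on the bounded faces, with coupling $\beta^*$ and field $\beta^*(sh_1+th_2)$. For
$s,t\in\{\pm1\}$, regard $s,t$ as spins outside the two arcs. The edges separating opposite spins then range over
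all $\eta$ with $\partial\eta=\varnothing$ if $s=t$, and with $\partial\eta=\{a,b\}$ if $s\ne t$. Thus
$\langle\sigma_a\sigma_b\rangle_{Q_n,\beta'}=Y(1,-1)/Y(1,1)$.

Ding, Song and Sun \cite{DSS} proved that, for a ferromagnet in an arbitrary real external field, the covariance
of two spins is at most their correlation in zero field. Since $Y(s,t)=Y(-s,-t)$, we obtain
$$
-2\log\langle\sigma_a\sigma_b\rangle_{Q_n,\beta'}=\int_{-1}^1\!\int_{-1}^1\partial_s\partial_t\log Y\,ds\,dt
\le4(\beta^*)^2\sum_{p,q}h_1(p)h_2(q)\langle\sigma_p\sigma_q\rangle_{\beta^*}.
$$
There are at most $2j$ pairs of edges in $I_1\times I_2$ at distance $j$ along the boundary cycle. Since $Q_n$ is a
square, the corresponding faces are at distance at least $j/2-3$. By exponential decay at $\beta^*$, the sum is
bounded uniformly in $n,a,b$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aiz} M. Aizenman. Geometric analysis of $\varphi^4$ fields and Ising models, I and II.
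\emph{Comm. Math. Phys.} 86 (1982), 1--48.

\bibitem{ABF} M. Aizenman, D. J. Barsky and R. Fern\'andez. The phase transition in a general class of Ising-type
models is sharp. \emph{J. Stat. Phys.} 47 (1987), 343--374.

\bibitem{ADC} M. Aizenman and H. Duminil-Copin. Marginal triviality of the scaling limits of critical 4D Ising and
$\phi_4^4$ models. \emph{Ann. of Math.} 194 (2021), 163--235.

\bibitem{ADS} M. Aizenman, H. Duminil-Copin and V. Sidoravicius. Random currents and continuity of Ising model's
spontaneous magnetization. \emph{Comm. Math. Phys.} 334 (2015), 719--742.

\bibitem{AG} M. Aizenman and G. Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic
models. \emph{J. Stat. Phys.} 63 (1991), 817--835.

\bibitem{AHL} T. Alcalde L\'opez, L. Heeney and M. Lis. The Ising magnetisation field and the Gaussian free field.
arXiv:2602.05886 (2026).

\bibitem{BGK} C. Bezuidenhout, G. Grimmett and H. Kesten. Strict inequality for critical values of Potts models and
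random-cluster processes. \emph{Comm. Math. Phys.} 158 (1993), 1--16.

\bibitem{Bod} T. Bodineau. Slab percolation for the Ising model. \emph{Probab. Theory Related Fields} 132 (2005),
83--118.

\bibitem{DSS} J. Ding, J. Song and R. Sun. A new correlation inequality for Ising models with external fields.
\emph{Probab. Theory Related Fields} 186 (2023), 477--492.

\bibitem{DC} H. Duminil-Copin. Random currents expansion of the Ising model. arXiv:1607.06933 (2016).

\bibitem{DLQ} H. Duminil-Copin, M. Lis and W. Qian. Conformal invariance of double random currents II: tightness
and properties in the discrete. arXiv:2107.12880 (2021).

\bibitem{GHS} R. B. Griffiths, C. A. Hurst and S. Sherman. Concavity of magnetization of an Ising ferromagnet in a
positive external field. \emph{J. Math. Phys.} 11 (1970), 790--795.

\bibitem{Gri} G. Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

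\bibitem{GP} G. Grimmett and M. Piza. Decay of correlations in random-cluster models. \emph{Comm. Math. Phys.} 189
(1997), 465--480.

\bibitem{Kla} F. R. Klausen. On monotonicity and couplings of random currents and the loop-$O(1)$-model.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} 19 (2022), 151--161.

\bibitem{Lis} M. Lis. The planar Ising model and total positivity. \emph{J. Stat. Phys.} 166 (2017), 72--89.

\bibitem{Ons} L. Onsager. Crystal statistics I. A two-dimensional model with an order-disorder transition.
\emph{Phys. Rev.} 65 (1944), 117--149.

\end{thebibliography}

\end{document}
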